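\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}

\newcommand{\own}{\operatorname{own}}
\newcommand{\body}{\operatorname{body}}

\title{Book Embeddings of Planar Graphs\\with Few Pages and Small Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A book embedding has two natural costs: the number of its pages, and its \emph{width}, which counts the edges passing over a point of the spine. For an $n$-vertex planar graph of bounded degree, each cost can be made small on its own: four pages suffice, and some vertex ordering has width $O(\sqrt n)$. The problem of keeping both costs small at once dates from the 1980s. Heath solved it for outerplanar graphs, and St\"ohr showed that two pages may force linear width for planar graphs of degree three. We prove that every $n$-vertex planar graph of maximum degree $\Delta$ has a book embedding with at most $70$ pages and width $O(\Delta^6\sqrt n)$. The number of pages does not depend on $\Delta$, and for every fixed $\Delta\ge 3$ the width is asymptotically optimal. We also show that, for every planar graph of bounded degree, $70$ pages allow a width within a factor $O(\log^2 n)$ of the best that any number of pages allows.
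\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{book embedding} of a graph arranges the vertices along a line, the \emph{spine}, and distributes the edges over \emph{pages} so that edges sharing a page do not cross~\cite{BK79}. Its \emph{pagewidth} is the largest number of edges of one page that pass over a point of the spine, and its \emph{cutwidth} is the corresponding number for all pages together. When the number of pages is bounded, these two widths agree up to a constant factor.

The number of pages and the width were both part of the problem that Chung, Leighton and Rosenberg~\cite{CLR87} extracted from VLSI design. In Rosenberg's method for building fault-tolerant processor arrays~\cite{Ros83}, each page is a stack of wires running along a row of processors, and the width of the page is the depth of that stack. The amount of hardware thus depends on the product of the two costs. Recently, the pagewidth has also been studied as a parameter for exact algorithms~\cite{DFGS25}.

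For planar graphs, each cost is well understood on its own. After constant bounds by Buss and Shor~\cite{BS84} and by Heath~\cite{Hea84}, Yannakakis~\cite{Yan89} proved that four pages suffice, and four pages are sometimes necessary~\cite{BKKPRU20,Yan20}. If the number of pages is ignored, then edge separators give every $n$-vertex planar graph of maximum degree $\Delta$ an ordering of cutwidth $O(\sqrt{\Delta n})$, which is optimal~\cite{DDSV93,DV03}. The two constructions pull in opposite directions. Yannakakis peels the graph into levels and nests each level inside the previous one, which gives linear width already for a sequence of nested triangles. An ordering built from separators offers no control over the crossings.

Much less is known about the two costs together. Chung, Leighton and Rosenberg~\cite{CLR87} found graphs for which a single extra page lowers the width from linear to constant, and St\"ohr~\cite{Sto88} found further trade-offs of this type. Heath~\cite{Hea85,Hea87} proved that outerplanar graphs, which may need linear width on one page, have two-page embeddings of width $O(\Delta\log n)$. St\"ohr~\cite{Sto91} showed that this does not carry over to planar graphs: there are planar graphs of maximum degree three all of whose two-page embeddings have width $\Omega(n)$. This leaves the planar case of the trade-off problem of~\cite{CLR87,Hea85}, which we phrase as follows.

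\begin{quote}
\emph{Is there a constant $p$ such that $n$-vertex planar graphs of bounded degree have $p$-page book embeddings of width $O(\sqrt n)$?}
\end{quote}

\noindent We know of no earlier result that gives even width $o(n)$ with a constant number of pages.

\smallskip\noindent\textbf{Our contribution.} We answer the question positively, with a number of pages that is independent of the degree. All constants hidden in the $O$-notation of our theorems are absolute.

\begin{theorem}\label{th:main}
Every $n$-vertex planar graph of maximum degree $\Delta$ has a book embedding with at most $70$ pages and cutwidth $O(\Delta^6\sqrt n)$.
\end{theorem}

The $k\times k$ grid has cutwidth at least $k$, and a brick wall, which has maximum degree three, also has cutwidth $\Omega(\sqrt n)$. Hence the dependence on $n$ cannot be improved.

\begin{corollary}\label{cor:tight}
For fixed $\Delta\ge3$ and $p\ge70$, the pagewidth needed to embed all $n$-vertex planar graphs of maximum degree $\Delta$ in $p$ pages is $\Theta(\sqrt n)$.
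\end{corollary}

The dependence on $\Delta$ in Theorem~\ref{th:main} does not match the lower bound $\Omega(\sqrt{\Delta n})$, and we have not tried to minimize the constant $70$. The method does, however, adapt to the separators of the given graph.

\begin{theorem}\label{th:treewidth}
Every $n$-vertex planar graph of maximum degree $\Delta$ and treewidth $w$ has a book embedding with at most $70$ pages and cutwidth $O(\Delta^8 w\log^2 n)$.
\end{theorem}

Every vertex ordering of a graph has cutwidth at least the treewidth. So, for each individual planar graph of bounded degree, restricting the book to $70$ pages increases the optimal cutwidth by a factor of only $O(\log^2 n)$.

Our starting point is the technique of Bekos, Da Lozzo, Griesbach, Gronemann, Montecchiani and Raftopoulou~\cite{BDGGMR20}, which builds on the peeling of Heath and Yannakakis. To embed certain nonplanar graphs, they peel only a planar skeleton and leave everything else inside its faces. They resolve the crossings between two consecutive levels by $3$-coloring an outerplanar conflict graph, and they reuse pages from level to level. In their setting the skeleton comes with the input. We choose it, by deleting a separator just before a level is peeled. The level then falls apart into short cycles, and the deleted vertices end up in faces of small degree. Keeping a boundary short by alternately advancing it and splitting it is an idea from the construction of tree-partitions~\cite{DO95,Woo09}. We also use heavy paths~\cite{ST83} to undo the nesting of the levels.

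\smallskip\noindent\textbf{Paper organization.} Section~\ref{sec:preliminaries} fixes the terminology and reduces the problem to triangulations. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}: Section~\ref{ssec:two-levels} treats two consecutive levels, Section~\ref{ssec:peeling} shows how to peel a level in the presence of a separator, and Section~\ref{ssec:multi} assembles the levels. Theorem~\ref{th:treewidth} is derived in Section~\ref{sec:treewidth}, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}
\label{sec:preliminaries}

\noindent\textbf{Book embeddings.} Graphs are finite and simple, and logarithms are binary. Two edges \emph{cross} in a linear ordering of the vertices if their four ends are distinct and alternate. A \emph{book embedding} on $p$ pages is such an ordering together with a partition of the edges into $p$ sets, none of which contains two crossing edges. A \emph{gap} is a pair of consecutive vertices, and an edge \emph{spans} the gaps that lie between its ends. The \emph{cutwidth} of the embedding is the largest number of edges spanning one gap. A graph with a one-page embedding is outerplanar~\cite{BK79}, and hence $3$-colorable. The following is immediate from the definition of crossing.

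\begin{property}\label{prp:slide}
Let $e$ and $e'$ be edges, and let $I$ be an interval of the spine that contains no end of~$e'$. Moving an end of $e$ within $I$ does not change whether $e$ and $e'$ cross. If $I$ contains both ends of $e$, then $e$ and $e'$ do not cross.
\end{property}

\smallskip\noindent\textbf{Plane graphs and separators.} A \emph{triangulation} is a plane graph all of whose faces are triangles. The word \emph{inside}, applied to a cycle, always refers to the open disk that the cycle bounds. A plane graph is biconnected if and only if each face is bounded by a cycle. In particular, the part of a triangulation that lies on or inside a cycle is biconnected. We use the following form of the planar separator theorem.

\begin{theorem}[Lipton and Tarjan~\cite{LT80}]\label{th:LT}
Let $0<\varepsilon\le1$, and let an $m$-vertex planar graph have nonnegative vertex costs of total at most $1$. Then one can delete $O(\sqrt{m/\varepsilon})$ vertices so that every remaining component has cost at most $\varepsilon$.
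\end{theorem}

\smallskip\noindent\textbf{Augmentation.} Deleting vertices and edges increases neither the number of pages nor the cutwidth of a book embedding. The next lemma therefore lets us work with triangulations. Its construction is chosen with Section~\ref{sec:treewidth} in mind.

\begin{lemma}\label{lem:augment}
Every planar graph with $n\ge3$ vertices and maximum degree $\Delta\ge1$ is a subgraph of a triangulation with at most $13n$ vertices and maximum degree at most $3\Delta+6$.
\end{lemma}
\begin{proof}
Pick one vertex in each component and join these vertices by a path. The resulting graph $G_0$ is connected and planar, and has maximum degree at most $\Delta+2$. Fix a planar drawing of it. In each face, with boundary walk $v_1,\dots,v_k$, draw a new cycle $x_1,\dots,x_k$, the first \emph{ring}, and join $x_i$ to $v_i$ and $v_{i+1}$ (indices modulo $k$). While the last ring has $r\ge6$ vertices, divide it into $\lfloor r/2\rfloor$ arcs of two or three vertices, and draw a further ring with one vertex per arc. Join that vertex to all vertices of its arc and to the first vertex of the next arc. When the last ring has at most five vertices, join them all to a new \emph{center}.

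The result is a simple triangulation. The degrees of the vertices of $G_0$ have tripled, and each new vertex has degree at most $8$. A face of degree $k$ receives at most $2k$ vertices, and the face degrees of $G_0$ sum to at most $6n$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

Throughout this section, $G$ is a triangulation with $N$ vertices and maximum degree at most $\Delta$, where $\Delta\ge3$. A \emph{separator bound} for $G$ is a nondecreasing function $s\colon(0,\infty)\to[1,\infty)$ with $s(m)\le2s(m/2)$ for all $m$ and with the following property. Whenever $T\subseteq X\subseteq V(G)$ and $|X|\le m$, there is a set $S\subseteq X$ of size at most $s(m)$ such that
\begin{equation}\label{eq:split}
\text{no component of $G[X\setminus S]$ contains more than $|T|/(4\Delta^2)$ vertices of $T$.}
\end{equation}
Both of our theorems follow from the next statement.

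\begin{theorem}\label{th:general}
If $s$ is a separator bound for $G$, then $G$ has a book embedding with at most $70$ pages and cutwidth at most
\[
26\,\Delta^5\sum_{j=0}^{\lfloor\log N\rfloor+1}s(N/2^j).
\]
\end{theorem}

\smallskip\noindent\textbf{Overview.} We work inward from the outer triangle. A round starts from a short cycle whose vertices are already on the spine in their cyclic order. It deletes a separator and peels one level of what remains. This leaves the unplaced vertices in faces of small degree. It then peels one more level in each of these faces, and the cycles that appear start the next rounds. The separator compensates for the growth of the cycles caused by peeling, so each round handles few edges. The rounds form a tree, and they occupy nested intervals of the spine. In the end we move the largest child of each round out of its parent's interval. After that, only two rounds of each order of magnitude contribute to any gap.

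\subsection{Base case: Two-level instances}
\label{ssec:two-levels}

We describe two consecutive levels in topological terms, because we will apply the description to several faces at once.

\begin{definition}
A \emph{two-level instance} consists of a closed disk $D$, a graph $\Gamma$ drawn in $D$ without crossings, pairwise disjoint closed disks in the interior of $D$ called \emph{holes}, and arcs called \emph{anchors}, subject to the following conditions.
\begin{enumerate}[(i)]
\item The vertices on the boundary $\partial D$ are \emph{outer}, and are listed as $u_1,\dots,u_r$ in their order along $\partial D$. The other vertices are \emph{inner}. Edges may run along $\partial D$, but $\Gamma$ avoids the interiors of the holes.
\item The inner vertices are partitioned into \emph{units}. The vertices on the boundary of a hole form one unit, and every other inner vertex is a unit by itself.
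\item Each unit has one anchor, which starts at an outer vertex, the \emph{dominator} of the unit. If the unit belongs to a hole, the anchor ends at a boundary point of the hole that is not on $\Gamma$. Otherwise it ends at the vertex of the unit. Except for their ends, the anchors avoid $\Gamma$, $\partial D$, the holes and each other.
\end{enumerate}
\end{definition}

\subsubsection{Linear ordering}

Remove the interiors of the holes from $D$ and cut along the anchors. Each hole is joined to $\partial D$ by exactly one cut, so we obtain a closed disk $D^\times$. A walk around $\partial D^\times$ in the direction of $u_1,\dots,u_r$ meets every inner vertex exactly once. An outer vertex $u_i$ may have several \emph{occurrences}, and these alternate with the units dominated by $u_i$. Let $I_i$ be the part of the walk from the first to the last occurrence of $u_i$. We call $I_1,\dots,I_r$ the \emph{boundary sequence}. The \emph{ordering of the instance} is obtained from it by keeping only the first occurrence of each outer vertex.

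\begin{property}\label{prp:insert}
The ordering of the instance arises from $u_1,\dots,u_r$ by inserting, immediately after each outer vertex, the units that it dominates. Each unit is consecutive, and the vertices of a hole appear in their cyclic order around the hole. The inner vertices appear in their order along $\partial D^\times$.
\end{property}

\subsubsection{Edge-to-page assignment}

The next lemma uses the conflict-graph argument of~\cite{BDGGMR20}, applied to the intervals $I_i$ in place of faces.

\begin{lemma}\label{lem:two-level}
In the ordering of a two-level instance, the edges with two outer ends fit on one page, the edges with two inner ends fit on one page, and the remaining edges fit on three pages.
\end{lemma}
\begin{proof}
In $D^\times$, the edges of $\Gamma$ are arcs between boundary points that meet only in common ends. Hence no two of them cross in the boundary sequence, where each edge is attached to the appropriate occurrences of its ends. This proves the claim for the edges with two inner ends. Define the \emph{conflict graph} on $\{1,\dots,r\}$ by joining distinct $i$ and $j$ whenever an edge of $\Gamma$ has one end in $I_i$ and the other in $I_j$. Two crossing edges of the conflict graph would give two crossing edges in the boundary sequence. So the conflict graph has a one-page embedding. This proves the claim for the edges with two outer ends, and it shows that the conflict graph has a proper $3$-coloring.

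Put each edge $u_iv$ with $v$ inner on the page given by the color of $i$. Consider two such edges $e=u_iv$ and $e'=u_jv'$ on the same page. If $i=j$, they share an end. Otherwise $i$ and $j$ are not adjacent in the conflict graph, so $I_i$ contains no end of $e'$ and $I_j$ contains no end of $e$. By Property~\ref{prp:slide}, moving their outer ends to the first occurrences of $u_i$ and $u_j$ does not create a crossing.
\end{proof}

\subsection{Peeling a level around a separator}
\label{ssec:peeling}

Let $C$ be a cycle of $G$, let $X$ be the set of vertices inside $C$, and let $T\subseteq X$ consist of those with a neighbor on $C$. Let $S\subseteq X$ be arbitrary. We now define what it means to \emph{peel $C$ around $S$}.

Let $S'$ be the set of vertices of $S$ that lie in the same component of $G[V(C)\cup S]$ as $C$, and let $Y=G[X\setminus S']$. The set $V(C)\cup S'$ is connected, so it lies in the unbounded face of $Y$. Consider a biconnected component $K$ of $Y$ with at least three vertices, and let $Z_K$ be its outer cycle. All vertices inside $Z_K$ belong to $Y$, so $K$ is exactly the part of $G$ on or inside $Z_K$. An edge of $Z_K$ lies on one face of $G$ outside $Z_K$, which we call its \emph{outer triangle}.

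\begin{property}\label{prp:third}
The third vertex of the outer triangle of an edge of $Z_K$ belongs to $V(C)\cup S'$. The same holds for both triangular faces at a bridge of $Y$.
\end{property}
\begin{proof}
The third vertex lies on or inside $C$. If it were in $Y$, the whole triangle would belong to the biconnected component of $Y$ that contains the edge.
\end{proof}

We call $Z_K$ a \emph{cell} if one of its outer triangles has a vertex on $C$. The \emph{level} $W$ consists of $T$ and the vertices of all cells. No vertex of $W$ lies inside a cell. The \emph{skeleton} $H$ is the plane graph on $V(C)\cup W$ formed by all edges of $G$ between these vertices that lie on or inside $C$ and not inside a cell. The interior of each cell is a face of $H$. Any other bounded face of $H$ that contains a vertex of $G$ is a \emph{pocket}. The remaining bounded faces of $H$ are faces of $G$.

\begin{lemma}\label{lem:peel}
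Let $q$ be the largest number of vertices of $T$ in a component of $G[X\setminus S]$.
\begin{enumerate}[(i)]
\item $|W|\le|T|+\Delta|S|$, and every cell has length at most $q+\Delta|S|$.
\item Every pocket is bounded by a cycle with at most $(\Delta+1)|S|$ vertices, all of them in $W$.
\item If $S=\emptyset$, then $W=T$ and there are no pockets.
\end{enumerate}
\end{lemma}
\begin{proof}
By Property~\ref{prp:third}, each vertex of a cell has a neighbor in $V(C)\cup S'$. So it belongs to $T$ or is one of the at most $\Delta|S|$ neighbors of $S'$. It does not belong to $S$, as it would then belong to $S'$. A cell therefore lies in a single component of $G[X\setminus S]$, and (i) follows.

For (ii), note that $H$ contains every triangular face of $G$ that lies inside $C$ and has a vertex on $C$. Around each vertex of $C$, these triangles form a fan that begins at an edge of $C$. Their union with $C$ is thus biconnected, and it contains $T$. Each cell shares an edge with one of these triangles, so $H$ is biconnected. Hence a pocket $P$ is bounded by a cycle. This cycle avoids $C$, because all bounded faces of $H$ at a vertex of $C$ are faces of $G$.

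Let $u$ be a vertex on the boundary of $P$. We first show that $u$ has a neighbor $v$ in $P$. By the definition of $H$, no edge of $G$ in the open face $P$ joins two boundary vertices. So if there were no such $v$, the two boundary edges at $u$ would lie on a triangular face of $G$ contained in $P$. The third edge of this triangle would be in $H$, so $P$ would be this triangle and would contain no vertex, a contradiction.

We claim that $u$ is in $S'$ or has a neighbor in $S'$, which proves (ii). We may assume that $u,v\notin S'$, so $uv$ is an edge of $Y$. Suppose first that $uv$ is a bridge of $Y$. By Property~\ref{prp:third}, $u$ and $v$ have a common neighbor in $V(C)\cup S'$, and this neighbor is in $S'$ because $v\notin T$. Suppose next that $uv$ belongs to a biconnected component $K$ with at least three vertices. Since $v$ lies in a pocket, $Z_K$ is not a cell. Since $u\in W$ has a neighbor in $V(C)\cup S'$, it lies on $Z_K$ and not inside it. By Property~\ref{prp:third}, the outer triangle of an edge of $Z_K$ at $u$ has its third vertex in $S'$. This proves the claim. Finally, (iii) follows from (i) and (ii).
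\end{proof}

\smallskip\noindent\textbf{The instance of a peeling.} Cells may touch each other, so we separate them before treating them as holes. They lie in distinct biconnected components of $Y$. Hence the bipartite incidence graph between the cells and their vertices is a forest. Root each of its components at a cell. For a cell $Z$ that is not a root, the parent of $Z$ in this forest is a vertex $\ell(Z)$, the \emph{leader} of $Z$, and the parent of $\ell(Z)$ is the \emph{parent cell} of $Z$. Call a cell \emph{even} or \emph{odd} according to the number of cells above it in the forest.

Let $D$ be the closed disk bounded by $C$, and take the vertices of $C$ as the outer vertices. The hole of a root cell is the closed disk that it bounds. The hole of any other cell $Z$ is the closed disk bounded by $Z$ with a small corner at $\ell(Z)$ cut off. On the cut we place a new vertex, the \emph{copy} of $\ell(Z)$ for $Z$, and we join it to $\ell(Z)$ by a \emph{link} drawn in the corner. The holes are now pairwise disjoint. The unit of $Z$ consists of the vertices of $Z$ in their cyclic order, with the leader replaced by its copy. The leader itself belongs to the unit of the parent cell.

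Let $\Gamma$ be obtained from $H$ by deleting the edges of the cells and adding the copies and the links. For each cell, choose an outer triangle with a vertex on $C$, and draw the anchor in this triangle, from that vertex to the midpoint of the opposite edge. Each vertex of $W$ that lies on no cell belongs to $T$, and we draw its anchor closely alongside one of its edges to $C$. The triangle chosen for a cell has both of its other vertices on that cell, so it contains no second anchor. We have thus obtained a two-level instance.

\begin{property}\label{prp:pockets}
Every pocket, together with its boundary, survives intact in the disk $D^\times$ of this instance, and its boundary vertices are inner vertices of the instance.
\end{property}
\begin{proof}
The holes lie in the closed disks bounded by the cells. The anchors run inside triangles incident to $C$. Such an anchor can meet the boundary of a pocket only in its end at a single-vertex unit, and this end remains a single point of $D^\times$. The last assertion is in Lemma~\ref{lem:peel}(ii).
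\end{proof}

\subsection{Inductive step: Multi-level instances}
\label{ssec:multi}

\subsubsection{Linear ordering}

We process certain cycles of $G$, called \emph{fronts}. When a front is processed, its vertices are already on the spine in their cyclic order, except that one of them may be represented by a copy. The first front is the outer triangle of $G$, placed in any order. The \emph{round} of a front $C$ has the following steps, where $X$ and $T$ are as in Section~\ref{ssec:peeling}. In each step, the outer vertices of the instance are already on the spine, and we insert the units as in Property~\ref{prp:insert}.

\begin{enumerate}
\renewcommand{\labelenumi}{\textbf{\theenumi}}
\renewcommand{\theenumi}{R.\arabic{enumi}}
\item\label{r:1} Choose a smallest set $S\subseteq X$ that satisfies~\eqref{eq:split}. Peel $C$ around $S$, and insert the units of the resulting instance. Let $D^\times$ be the cut disk of this instance.
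\item\label{r:2} Peel the boundary cycle of every pocket of Step~\ref{r:1} around the empty set. By Property~\ref{prp:pockets}, the graphs, holes and anchors so obtained together form one two-level instance in the disk $D^\times$. Its outer vertices are the inner vertices of Step~\ref{r:1}, and by Property~\ref{prp:insert} their order on the spine is their order along $\partial D^\times$. Insert the units of this instance.
\item\label{r:3} Peel every cell $Z$ of Step~\ref{r:1} around the empty set, and insert the units of the resulting instance. Here the outer vertex $\ell(Z)$, if it exists, is represented by its copy for $Z$.
\end{enumerate}

The cells arising in Steps~\ref{r:2} and~\ref{r:3} are the \emph{children} of $C$. They are the fronts to be processed next. By Lemma~\ref{lem:peel}(iii), each vertex inside $C$ is either placed in this round or lies inside exactly one child. If $X\ne\emptyset$, then $T\neq\emptyset$, so a child has fewer vertices inside it than $C$ has. If $X=\emptyset$, there are no children. Thus the process stops, the fronts form a rooted tree, and each vertex of $G$ is placed exactly once. Let $\rho$ be the resulting ordering of the vertices and the copies.

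For a cell $Z$ of any step, let $J(Z)$ consist of its unit and, recursively, of all units inserted immediately after a member of $J(Z)$. For the first front, let $J$ be the whole spine. Each $J(Z)$ is an interval of $\rho$: it is an interval when it is created, and a later insertion either joins it or does not split it. Distinct cells of one instance have disjoint intervals. Within a round, Steps~\ref{r:2} and~\ref{r:3} insert units only after inner vertices of Step~\ref{r:1}. So the intervals of the children of a front $C$ are pairwise disjoint subintervals of $J(C)$. Let $\own(C)$ be what remains of $J(C)$ when they are removed. It contains the unit of $C$ and all inner vertices of Step~\ref{r:1} of the round of $C$.

The ordering $\rho$ may have linear cutwidth, so we rearrange it. Among the children of a front $C$, choose one with the most vertices inside it. Call it the \emph{heavy} child $h(C)$, and call the others \emph{light}. We define a new ordering of each set $J(C)$, working from the leaves of the tree upward.

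\begin{enumerate}
\renewcommand{\labelenumi}{\textbf{\theenumi}}
\renewcommand{\theenumi}{R.\arabic{enumi}}
\setcounter{enumi}{3}
\item\label{r:4} Start from $J(C)$ as ordered by $\rho$. Delete the interval of the heavy child, and replace the interval of each light child by its new ordering. Call the resulting sequence $\body(C)$. The new ordering of $J(C)$ is $\body(C)$ followed by the new ordering of $J(h(C))$. If $C$ has no child, it is just $\body(C)$.
\end{enumerate}

Let $\rho^*$ be the new ordering of the whole spine. For every front $C$, the sets $J(C)$ and $\body(C)$ are intervals of $\rho^*$, and $\own(C)\subseteq\body(C)$ is ordered in the same way in $\rho$ and in $\rho^*$. Our book embedding uses $\rho^*$ with the copies deleted.

\subsubsection{Edge-to-page assignment}

When a cycle is peeled, each edge on or inside it belongs to the graph of the instance, or lies on or inside a cell, or lies in a pocket. Every cell and every pocket is peeled in its turn. By induction, each edge of $G$ appears in some instance, possibly with an end represented by a copy. If it appears more than once, we keep one appearance. The links are not edges of $G$ and receive no page.

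An edge that appears with no end represented by a copy is a \emph{regular} edge of its instance. We \emph{charge} it to the front whose round contains that instance. Any other edge appears in the peeling of some cell $Z$, and exactly one of its ends is a copy, namely the outer vertex that represents $\ell(Z)$. We call it a \emph{leader edge} of $Z$, and we charge it to the front in whose round $Z$ arose as a cell. One end of such an edge is $\ell(Z)$. The other lies on $Z$ or in the level obtained by peeling $Z$, and hence in $J(Z)$.

\begin{property}\label{prp:local}
Each end of an edge charged to $C$ lies in $\own(C)$ or in $\own(C')$ for a child $C'$ of $C$.
\end{property}
\begin{proof}
The units placed in the round of $C$, and the unit of $C$ itself, lie in these sets. This covers the regular edges and the leader edges of the cells of Step~\ref{r:1}. A leader edge of a child $C'$ joins a vertex placed in the round of $C$ to a vertex in the unit of $C'$ or in the level of Step~\ref{r:1} for $C'$. The latter vertex is in $\own(C')$.
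\end{proof}

\begin{lemma}\label{lem:leader}
In $\rho$, the leader edges of the cells of one instance fit on two pages.
\end{lemma}
\begin{proof}
Use one page for the even cells and one for the odd cells. Leader edges of the same cell share an end. Let $e=\ell(Z)v$ and $e'=\ell(Z')v'$ be leader edges of distinct cells of the same parity, with $v\in J(Z)$ and $v'\in J(Z')$. The vertex $\ell(Z')$ is in the unit of the parent cell of $Z'$, which is not $Z$. So $J(Z)$ contains no end of $e'$, and likewise $J(Z')$ contains no end of $e$. By Property~\ref{prp:slide}, we may move $v$ and $v'$ to the copies in the units of $Z$ and $Z'$ without changing whether the edges cross. This turns $e$ and $e'$ into two links. Links have two inner ends, so they do not cross by Lemma~\ref{lem:two-level}.
\end{proof}

\begin{lemma}\label{lem:21}
In $\rho$, the edges charged to a front $C$ fit on $21$ pages in such a way that, for each child $C'$, at most $7$ of these pages contain an edge with an end in $J(C')$.
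\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:two-level} and~\ref{lem:leader}, seven pages suffice for the regular edges of an instance and the leader edges of its cells. Use seven pages for Step~\ref{r:1} and seven for Step~\ref{r:2}. All instances of Step~\ref{r:3} share seven further pages. This is possible because the edges in question for the peeling of $Z$ have both ends in $J(Z)$, and these intervals are pairwise disjoint.

Now let a child $C'$ be a cell of the instance $\mathcal I$. An edge charged to $C$ with an end in $J(C')$ is of one of three types. It may be a regular edge of $\mathcal I$ with an inner end, and these occupy four pages. It may be a leader edge of a cell of $\mathcal I$, and these occupy two pages. Finally, if $\mathcal I$ is the peeling of a cell $Z$ in Step~\ref{r:3}, it may be a leader edge of $Z$, and these occupy one page.
\end{proof}

\begin{lemma}\label{lem:35}
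In $\rho^*$, the edges charged to a front $C$ fit on $35$ pages.
\end{lemma}
\begin{proof}
By Property~\ref{prp:local} and Step~\ref{r:4}, the relative order of the ends of these edges changes in only one way when we pass from $\rho$ to $\rho^*$. The ends in $J=J(h(C))$ move, in their given order, to the right of all the others. If $C$ has no child, nothing changes.

Edges with no end or with two ends in $J$ keep their pages from Lemma~\ref{lem:21}. Two such edges of the same kind keep their relative position, and two of different kinds do not cross by Property~\ref{prp:slide}.

The edges with exactly one end in $J$ come from at most seven pages. Split those of each page into two classes, according to whether the other end is to the left or to the right of $J$ in $\rho$, and give each class a new page. Let $xy$ and $x'y'$ be disjoint edges of one class, with $x,x'\in J$ and with $y$ before $y'$. They do not cross in $\rho$, so their ends appear there in the order $y,y',x',x$ or in the order $x',x,y,y'$. In both cases the order in $\rho^*$ is $y,y',x',x$, and the edges do not cross. We have used at most $21+2\cdot7=35$ pages.
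\end{proof}

\begin{lemma}\label{lem:70}
In $\rho^*$, the edges of $G$ fit on $70$ pages.
\end{lemma}
\begin{proof}
Use one set of $35$ pages for the fronts at even depth in the tree, and another for those at odd depth. Let $C$ and $C''$ be distinct fronts whose depths have the same parity, with $C''$ at least as deep as $C$. Either $J(C'')$ is disjoint from $J(C)$, or it is contained in the interval of a grandchild of $C$. In both cases, by Property~\ref{prp:local}, it contains no end of an edge charged to $C$. It contains both ends of every edge charged to $C''$. By Property~\ref{prp:slide}, edges charged to $C$ and to $C''$ do not cross.
\end{proof}

\subsubsection{Cutwidth}

The \emph{rank} of a front is the number of light fronts on its path to the root of the tree, itself included. The root has rank $0$.

\begin{lemma}\label{lem:size}
Let $C$ be a front of rank $j$, and let $m=N/2^j$. Then at most $m$ vertices lie inside $C$, the length of $C$ is at most $8\Delta^2s(m)$, and at most $13\Delta^5s(m)$ edges are charged to $C$.
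\end{lemma}
\begin{proof}
A light child has at most half as many vertices inside it as its parent, which gives the first claim. We prove the second by induction on the depth. It holds for the outer triangle because $s\ge1$. Suppose that it holds for $C$. In Step~\ref{r:1} we have $|T|\le8\Delta^3s(m)$ and $|S|\le s(m)$. By~\eqref{eq:split} and Lemma~\ref{lem:peel}, every cell and every pocket boundary of this step has length at most
\[
\frac{8\Delta^3s(m)}{4\Delta^2}+(\Delta+1)s(m)\le4\Delta s(m).
\]
By Lemma~\ref{lem:peel}(iii), all vertices of a child are neighbors of one such cycle. So the child has length at most $4\Delta^2s(m)$. This is at most $8\Delta^2s(m/2)$, and hence at most $8\Delta^2s(m)$, as required for light and heavy children, respectively.

For the last claim, the level $W$ of Step~\ref{r:1} has at most $|T|+\Delta|S|\le9\Delta^3s(m)$ vertices. Each vertex of $G$ placed in Steps~\ref{r:2} and~\ref{r:3} is a neighbor of $W$, so there are at most $9\Delta^4s(m)$ of them. Every edge charged to $C$ has an end on $C$ or at a vertex placed in its round. As $\Delta\ge3$, the number of these edges is at most
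\[
\Delta\,(8\Delta^2+9\Delta^3+9\Delta^4)\,s(m)\le13\Delta^5s(m).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gap}
For each gap of $\rho^*$ and each $j$, at most two fronts of rank $j$ are charged with an edge that spans the gap.
\end{lemma}
\begin{proof}
Let $a$ be the left member of the gap. Suppose that $a$ lies in the bodies of two distinct fronts. Their intervals intersect, so one front is an ancestor of the other. The body of the ancestor avoids the interval of its heavy child, so the path between the two fronts starts with a light child, and their ranks differ. Thus $a$ lies in the body of at most one front $F$ of rank $j$.

Let $C$ be a front of rank $j$ that is charged with an edge spanning the gap. By Property~\ref{prp:local}, both ends of this edge lie in the interval formed by $\body(C)$ and, if $C$ has a child, $\body(h(C))$. So $a$ lies in one of these bodies. Since $h(C)$ also has rank $j$, the front $C$ is either $F$ or the parent of $F$.
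\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
The number of pages is bounded in Lemma~\ref{lem:70}. If there is a front of rank $j\ge1$, then some front of rank $j-1$ has a child, and so has a vertex inside it. By Lemma~\ref{lem:size}, this gives $N/2^{j-1}\ge1$, that is, $j\le\lfloor\log N\rfloor+1$. By Lemmas~\ref{lem:size} and~\ref{lem:gap}, the fronts of rank $j$ contribute at most $26\Delta^5s(N/2^j)$ edges to any gap. Summing over $j$ gives the bound, and deleting the copies does not increase the cutwidth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that the graph has an edge and at least three vertices. Lemma~\ref{lem:augment} gives a triangulation with $N\le13n$ vertices and maximum degree at most $\Delta'=3\Delta+6$. Given $\emptyset\neq T\subseteq X$, apply Theorem~\ref{th:LT} to the subgraph induced by $X$, with cost $1/|T|$ on each vertex of $T$, cost $0$ elsewhere, and $\varepsilon=1/(4\Delta'^2)$. This shows that $s(m)=1+c\Delta'\sqrt m$ is a separator bound for an absolute constant $c$. The sum in Theorem~\ref{th:general} is then $O(\Delta'\sqrt N)$, so the cutwidth is $O(\Delta^6\sqrt n)$.
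\end{proof}

\section{Application of Theorem~\ref{th:general} to graphs of small treewidth}
\label{sec:treewidth}

Recall that a \emph{tree decomposition} of a graph assigns a set of vertices, a \emph{bag}, to each node of a tree, so that each edge lies in a bag and the bags containing any given vertex form a nonempty subtree. The \emph{treewidth} is the least $w$ for which there is such a decomposition with bags of size at most $w+1$. We first check that the augmentation of Section~\ref{sec:preliminaries} increases the treewidth only slightly.

\begin{lemma}\label{lem:shadow}
If the graph in Lemma~\ref{lem:augment} has treewidth $w$, then the triangulation constructed there has treewidth $O(\Delta w\log n)$.
\end{lemma}
\begin{proof}
We have $w\ge1$, and the edges added to form $G_0$ are bridges, so $G_0$ has treewidth $w$. We give each vertex of the triangulation a \emph{shadow} in $G_0$. A vertex of $G_0$ is its own shadow. The shadow of a vertex $x_i$ of a first ring is $\{v_i,v_{i+1}\}$. The shadow of a vertex of a later ring is the union of the shadows of its arc, and the shadow of a center is the whole boundary of its face.

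Each shadow is the vertex set of a walk in $G_0$, and the two ends of every added edge have intersecting shadows. The walks belonging to one ring divide the boundary walk of the face into consecutive pieces. So each position of the boundary walk lies in at most two shadows per ring. A face has $O(\log n)$ rings, and a vertex of $G_0$ occupies at most $\Delta+2$ positions in all boundary walks together. Hence it lies in $O(\Delta\log n)$ shadows.

Take an optimal tree decomposition of $G_0$, and replace each bag by the set of all vertices whose shadows meet it. Since shadows are connected, the bags containing a vertex form a subtree. Every edge lies in a bag, and the bags have size $O(\Delta w\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:treewidth}]
As before, we may assume that Lemma~\ref{lem:augment} applies. Let $G$ be the resulting triangulation, let $\Delta'=3\Delta+6$, and let $w'$ be the treewidth of $G$. Put $p=4\Delta'^2$. We recall the standard argument showing that the constant function $s=p(w'+1)$ is a separator bound.

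Given $T\subseteq X$, take a rooted tree decomposition of $G[X]$ with bags of size at most $w'+1$. While more than $|T|/p$ vertices of $T$ remain, choose a lowest node whose subtree has more than $|T|/p$ remaining vertices of $T$ in its bags. Add the bag of this node to $S$, and discard all vertices in the bags of its subtree. This happens fewer than $p$ times, so $|S|\le p(w'+1)$. A component of $G[X\setminus S]$ either is never discarded, or is discarded in a single step and lies in the bags of the subtree of one child of the chosen node. In both cases it contains at most $|T|/p$ vertices of $T$.

By Lemma~\ref{lem:shadow}, $s=O(\Delta^3w\log n)$. The sum in Theorem~\ref{th:general} has $O(\log n)$ terms, so the cutwidth is $O(\Delta^8w\log^2n)$.
\end{proof}

\section{Conclusions and open problems}
\label{sec:open}

For planar graphs of bounded degree, a fixed number of pages is compatible with the optimal worst-case width. The peeling technique can be combined with separators because the separator vertices may be left in faces of the skeleton, where they cost only a constant number of extra pages.

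The least number of pages for which Corollary~\ref{cor:tight} holds for every $\Delta$ lies between $4$ and $70$. Is it equal to four?

Our bound is not tight when the degree grows with $n$. The loss arises because each peeled level may be $\Delta$ times as long as the previous one. Can a constant number of pages be combined with cutwidth $O(\Delta\sqrt n)$, or even with the optimal $O(\sqrt{\Delta n})$?

We also do not know whether the logarithmic factors are needed when comparing with the optimum. That is, does every planar graph of bounded degree have a book embedding with a constant number of pages whose cutwidth is within a constant factor of the minimum over all orderings?

Finally, one may ask for analogues of Theorem~\ref{th:main} for graphs on a fixed surface and for the $k$-framed graphs of~\cite{BDGGMR20}.

\end{document}
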